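# Stability of Minkowski space for spacelike-characteristic data: a proof in normal coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf proved that Minkowski space is stable for vacuum data posed on a disk and on the complete null hypersurface leaving its boundary. We give a short proof of his theorem, with the same hypotheses (two derivatives of curvature in $L^2$) and the same decay rates. The bootstrap argument takes place in one chart, the normal coordinates at a point far in the future. There the connection is an integral of the curvature along straight lines, and one Bel–Robinson current closes the estimates. The maximal and null foliations are built afterwards, in a spacetime that is already under control.

## 1. Introduction

### 1.1 The stability problem

Christodoulou and Klainerman [CK] proved that Minkowski space is a stable solution of $\mathrm{Ric}(g)=0$. Klainerman and Nicolò [KN] localised the proof to the exterior of an outgoing cone. Graf treated the inside of the cone.

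**Theorem 1.1** (Graf [Gr], rough version). *Let vacuum data close to Minkowskian data be given on a spacelike disk and on the complete outgoing null hypersurface through its boundary. Then the future development is causally geodesically complete. It carries a maximal foliation near its centre and a null foliation outside, in which the curvature and the connection decay at the rates of [CK].*

We reprove the exact form of this result, [Gr, Theorem 4.2]. It is Theorem 4.1 below.

### 1.2 Overview of the proof

Fix a timelike geodesic $\gamma$ issuing from the centre of the disk. We use normal coordinates at $\gamma(T)$, with a frame that is parallel along the rays.

1. Retarded time increases along every ray running towards $\gamma(T)$, and the curvature decays in retarded time. One integration therefore gives the decay and the null structure of the connection. A second gives those of the metric.
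2. These integrations gain no derivative. We commute the Bianchi equations covariantly, so that two commutations put only one derivative on the connection.
3. All error terms satisfy one null condition, (6.1). A single energy estimate and the Sobolev inequality then improve the bootstrap assumption, which involves only the curvature.

This proves global existence and curvature decay. The foliations are not fed back into the energy estimate, so they need only Hölder bounds. These follow from transport equations and linear Schauder theory.

### 1.3 Comparison to previous works

The bootstrap argument of [Gr] carries a canonical foliation of a last cone, a null foliation, maximal slices, a uniformised sphere and harmonic coordinates. It also carries two families of approximate Killing fields, matched across an interface. None of these enters ours.

The closest later work is by Luk, Oh and Warnick [LOW], whose streamlined proof also covers spacelike-characteristic data [LOW, Corollary A.2]. They use a Newman–Unti gauge normalised at the axis, $r^p$ estimates for the Teukolsky equation, and a hierarchy of transport and elliptic estimates. They allow much weaker decay than we do. On the other hand, their main theorem requires thirty derivatives, and their metric components do not approach the flat ones at null infinity, so it does not give Theorem 4.1. Our bootstrap needs no analysis at the axis, no wave equation and no recovery of lost derivatives. Shen [Sh1, Sh2] reaches low regularity and weak decay for complete Cauchy data with a maximal-null foliation.

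Several ingredients are borrowed.

- The formulas (2.7) go back to Cartan. They are the Cronström gauge [Cr], used by Eardley and Moncrief [EM] for Yang–Mills fields and in [Mo, VM] for local questions in relativity.
- The vectorfield method is from [Kl, CK]. Boosts defined through an exponential map appear in [Wa].
- The weight in the current is Alinhac's [Al]; see also [LR].
- Normalising from the future is an idea of [CK]. Doing so from the end of a central geodesic, and comparing with initial layers, is from [Gr].
- Section 8 uses the frames of [NP, NU]. Its gain of a derivative is a form of the Codazzi argument of [CK].

The contribution here is to run the global argument in the radial gauge of a future point, and to separate it from the foliations.

### 1.4 Organisation of the paper

Sections 2–4 contain the definitions and statements. Sections 5–7 close the bootstrap argument. Sections 8–10 construct the foliations and conclude.

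We take for granted the following standard facts:

- local existence for smooth data and the maximal development [CG];
- spinor algebra [PR] and the null structure and Bianchi equations [CK, Chapter 7];
- Sobolev inequalities, Schauder theory and the weak maximum principle [GT].

No estimate from [Gr] or from another stability proof is used.

## 2. Definitions and formulas

Fix $\tau\in[9/10,1)$ and put $\kappa=(1-\tau)/(1+\tau)$. Implicit constants may depend on $\tau$. We choose $\delta>0$ small and then $\varepsilon\le\delta^2$. In identities, $c$ stands for numerical constants whose values do not matter. The null components $\chi,\zeta,\dots,\alpha,\beta,\dots$ are those of [CK], and $g_0$ is the Minkowski metric.

### 2.1 The initial layers

Let $(\mathcal M,g)$ be the smooth future maximal development of a disk $\widetilde\Sigma$ and the outgoing null hypersurface $\widetilde{\mathcal C}$ through $\partial\widetilde\Sigma$. The following conditions are contained in the hypotheses of [Gr, §4.1].

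**Definition 2.1.** We say that $\mathcal M$ has *initial layers $\varepsilon$-close to Minkowski space* if it contains regions $\mathcal L_{\rm bot}$ and $\mathcal L_{\rm con}$ as follows.

**(a)** In some coordinates $\tilde x$ we have $\mathcal L_{\rm bot}=\{1\le\tilde x^0\le5,\ |(\tilde x^i)|\le\tilde x^0\}$. Its bottom is $\widetilde\Sigma$, its side lies in $\widetilde{\mathcal C}$, and
$$\|g-g_0\|_{L^\infty}+\|\partial^{\le3}(g-g_0)\|_{L^2(\mathcal L_{\rm bot})}+\sup_{\tilde x^0}\|D^{\le2}R\|_{L^2(\tilde x^0=\rm const)}\lesssim\varepsilon .$$

**(b)** The region $\mathcal L_{\rm con}=\{0\le\tilde u\le3/2,\ \tilde v\ge3\}$ has a double null foliation with $\tilde u=0$ on $\widetilde{\mathcal C}$. Its null pair is $\tilde e_4=-\tilde nD\tilde u$, $\tilde e_3=-\tilde nD\tilde v$, and its area radius is $\tilde r$. We have $|\tilde n-1|\le\varepsilon/\tilde v$ and $|\tilde r-\frac12(\tilde v-\tilde u)|\le\varepsilon\tilde r$. In this foliation put $\tilde{\mathfrak d}=(\tilde r\nabla,\tilde r\nabla_4,\nabla_3)$ and
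$$\Gamma_g=(\mathrm{tr}\chi-\tfrac2{\tilde r},\ \mathrm{tr}\underline\chi+\tfrac2{\tilde r},\ \hat\chi,\eta,\underline\eta,\zeta,\omega),\qquad\Gamma_b=(\hat{\underline\chi},\underline\omega).$$
Then
$$|\tilde v^2\Gamma_g|+|\tilde v\Gamma_b|+\|\tilde v^{-3/4}(\tilde v\,\tilde{\mathfrak d}^{\le2}\Gamma_g,\ \tilde{\mathfrak d}^{\le2}\Gamma_b)\|_{L^2(\mathcal L_{\rm con})}\lesssim\varepsilon.$$
The derivatives $\tilde{\mathfrak d}^{\le2}$ of $(\alpha,\beta,(\rho-\bar\rho,\sigma-\bar\sigma),\underline\beta,\underline\alpha)$ are $O(\varepsilon)$ in $L^2$:

- on each level set of $\tilde u$, with weights $(\tilde v^2,\tilde v^2,\tilde v,1,0)$;
- on each level set of $\tilde v$, with weights $(0,\tilde v^2,\tilde v^2,\tilde v,1)$.

The averages satisfy $|\tilde{\mathfrak d}^{\le2}(\bar\rho,\bar\sigma)|\lesssim\varepsilon\tilde v^{-3}$.

**(c)** On the overlap, $\tilde x^0$ and $|(\tilde x^i)|$ equal $\frac12(\tilde v\pm\tilde u)+O(\varepsilon)$. The pair $(\tilde e_3,\tilde e_4)$ is within $O(\varepsilon^{1/2})$ of the flat null pair of $\tilde x$.

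### 2.2 Frames

On $\mathbb R^{1+3}$ write $x=(t,r\theta)$ and
$$u=t-r,\qquad v=t+r,\qquad w=v/u,\qquad L=(1,\theta),\qquad\underline L=(1,-\theta).$$
Complete $L,\underline L$ to a null tetrad by complex angular vectors $m,\bar m$. Decompose vectors as $Y=Y^LL+\Pi Y+Y^{\underline L}\underline L$.

A *gauge* is a chart $x$ together with an orthonormal frame $e_a$. We identify tensors on $\mathcal M$ with Minkowski tensors through their frame components. Define $h$ and the $\mathfrak{so}(1,3)$-valued form $\Gamma$ by
$$e_Y=\partial_{Y+h(Y)},\qquad D_YF=e_YF+\Gamma(Y)\cdot F .$$
Put $1+\hat h=(1+h)^{-1}$, $\vartheta=(1+\hat h)dx$ and $\hat\Gamma=\Gamma\circ(1+\hat h)$. Cartan's equations read
$$d\vartheta=-\hat\Gamma\wedge\vartheta,\qquad d\hat\Gamma=R(\vartheta\,\cdot,\vartheta\,\cdot)-\hat\Gamma\wedge\hat\Gamma.\tag{2.1}$$

An element $\Omega\in\mathfrak{so}(1,3)$ is a symmetric 2-spinor with components $\Omega_0=c\,g(\Omega L,m)$, $\Omega_1$ and $\Omega_2=c\,g(\Omega\underline L,\bar m)$. The part $\Omega_0$ maps $L$ to angular vectors and angular vectors to $\underline L$. The part $\Omega_2$ goes the other way, and $\Omega_1$ preserves the three types.

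The curvature is a symmetric 4-spinor $W$. Its components $W_0,\dots,W_4$ correspond to $\alpha,\beta,(\rho,\sigma),\underline\beta,\underline\alpha$, and
$$\begin{gathered}R(L,m)_j=cW_j,\qquad R(L,\underline L)_j,\ R(m,\bar m)_j=cW_{j+1},\qquad R(\underline L,\bar m)_j=cW_{j+2},\\ R(L,\bar m)_j=R(\underline L,m)_j=0.\end{gathered}\tag{2.2}$$
For every symmetric spinor $F$,
$$\begin{gathered}(\Omega\cdot F)_i=c\,\Omega_0F_{i+1}+c\,\Omega_1F_i+c\,\Omega_2F_{i-1},\\ r(\partial_mF)_i=\eth F_i+cF_{i-1},\qquad r(\partial_{\bar m}F)_i=\bar\eth F_i+cF_{i+1}.\end{gathered}\tag{2.3}$$
Here $\eth,\bar\eth$ are the covariant derivatives along $m,\bar m$ on the unit sphere. Each is elliptic and commutes with rotations.

The Bianchi equations are $PW=0$, where $P\Phi=\sigma^aD_a\Phi$ is the spinor divergence. For $0\le i\le3$, the components of $P\Phi$ are
$$(D_L\Phi)_{i+1}-c(D_{\bar m}\Phi)_i,\qquad(D_{\underline L}\Phi)_i-c(D_m\Phi)_{i+1}.\tag{2.4}$$

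### 2.3 Commutation

Let $Z$ range over the vectors with frame components $\Omega x$, where $\Omega$ is one of the six Lorentz generators or the identity. Set
$$\mathcal L_ZF=D_ZF-\Omega\cdot F,$$
omitting the last term for the identity. We write $\mathcal L$ for any of these seven operators. Since $D_aZ=\Omega e_a+\Omega h_a+\Gamma_aZ$ and $D_a\Omega=[\Gamma_a,\Omega]$, we have
$$D\mathcal L_ZF=(\mathcal L_Z+c)DF+NF,\qquad N_aF=D_{\pi_a}F+\Theta_a\cdot F,\tag{2.5}$$
$$\pi_a=\Omega h_a+\Gamma_aZ,\qquad\Theta_a=R(e_a,Z)-[\Gamma_a,\Omega].$$
The symbol $\sigma$ is parallel and Lorentz invariant. Therefore
$$P\mathcal LW=\sigma^aN_aW,\qquad P\mathcal L'\mathcal LW=\sigma^a\big(N'\mathcal LW+(\mathcal L'+c)NW\big)_a.\tag{2.6}$$

### 2.4 The bootstrap region

Let $\gamma(t)$ be the unit geodesic normal to $\widetilde\Sigma$ at its centre, with $t=2$ there. Fix a parallel frame along $\gamma$ with $e_0=\dot\gamma$, initially $O(\varepsilon)$-close to $\partial_{\tilde x}$. Put $t_0=2+\kappa/4$. For $T\ge4$ and $x_T=(T,0)$ define
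$$\mathcal N_T(x)=\exp_{\gamma(T)}\big((x-x_T)^ae_a\big),$$
and transport the frame in parallel along the rays.

We say that *the chart exists at time $T$* if $\mathcal N_T$ is defined on a set
$$\mathcal D=\{t_0\le t\le T,\ u\ge b(t,\theta)\},\qquad\tfrac12<b<\tfrac32,\quad|\partial_tb|<\tfrac12,$$
with $b$ smooth, and maps the side $\{u=b\}$ into $\widetilde{\mathcal C}$. Such a set is star-shaped about $x_T$.

Let $y=x-x_T$ and $x_s=x_T+sy$. The gauge conditions are $\hat\Gamma(y)=0$ and $\vartheta(y)=y$. Contracting (2.1) with $y$ and integrating gives
$$\hat\Gamma_x(Y)=\int_0^1R_{x_s}\big(y,Y+\hat h_{x_s}(Y)\big)\,s\,ds,\qquad\hat h_x(Y)=\int_0^1\hat\Gamma_{x_s}(Y)\,y\;s\,ds.\tag{2.7}$$

## 3. Norms, bootstrap assumption and consequences

### 3.1 Pointwise norms

Put
$$\langle\Omega\rangle=w|\Omega_0|+|\Omega_1|+|\Omega_2|,\qquad\langle Y\rangle=u^{-1}(|Y^{\underline L}|+|\Pi Y|)+v^{-1}|Y^L|.$$
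A norm on tensors is *admissible* if $|\Omega\cdot F|\lesssim\langle\Omega\rangle|F|$.

Consider a weighted norm of the components $F_i$ of a symmetric spinor, or of $(Y^{\underline L},\Pi Y,Y^L)$. By §2.2 it is admissible when the ratio of each weight to the next lies between $1$ and $w$, up to constants. Duals and tensor products of admissible norms are admissible.

The energy densities are
$$\begin{aligned}|\Phi|_\Sigma&=v^2(|\Phi_0|+|\Phi_1|+|\Phi_2|)+uv|\Phi_3|+u^2|\Phi_4|,\\ |\Phi|_{\mathcal C}&=v^2(|\Phi_0|+|\Phi_1|)+uv|\Phi_2|+u^2|\Phi_3|,\\ |\Phi|_{\mathcal D}&=v^{-3/4}|\Phi|_\Sigma+u^{-3/4}|\Phi|_{\mathcal C}.\end{aligned}$$
For a 1-form $N$ with values in a normed space, put
$$|N|^\sharp=v^{3/2}|N_L|+(uv)^{3/4}|N\circ\Pi|+u^{3/2}|N_{\underline L}|.$$
The norms $\langle\cdot\rangle$, $|\cdot|_\Sigma$ and $|\cdot|_{\mathcal D}$ are admissible, and $\sharp$ preserves admissibility.

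Let $Q(\Phi,\Phi')=\mathrm{Re}\,\Phi\otimes\overline{\Phi'}$ be the polarised Bel–Robinson tensor, and let $K=\frac12(v^2L+u^2\underline L)$. Then
$$Q(\Phi)(e_0,K,K,e_0)\simeq|\Phi|_\Sigma^2,\qquad Q(\Phi)(L,K,K,e_0)\simeq|\Phi|^2_{\mathcal C}.$$

Write $Y\prec K$ if $(Y^L,\Pi Y,Y^{\underline L})=O(v^2,uv,u^2)$. This too is a bound in an admissible norm. Suppose $Y_1,Y_2\prec K$ and $Y_3=O(1)$. Expanding in spinor components bounds $Q(\Phi,\Phi')(Y,Y_1,Y_2,Y_3)$ by

- $|\Phi|_{\mathcal C}|\Phi'|_{\mathcal C}$ for $Y=L$;
- $|\Phi|_{\mathcal C}|\Phi'|_\Sigma+|\Phi|_\Sigma|\Phi'|_{\mathcal C}$ for $Y$ angular of unit length;
- $|\Phi|_\Sigma|\Phi'|_\Sigma$ for $Y=\underline L$.

A contraction pairs $L$ with $\underline L$. Hence
$$|Q(N_a,\Phi)(e^a,Y_1,Y_2,Y_3)|\lesssim|N|^\sharp_{\mathcal D}\,|\Phi|_{\mathcal D}.\tag{3.1}$$

### 3.2 Decay norms

Put
$$\begin{aligned}(a_0,\dots,a_4)&=(v^{-7/2},\ v^{-7/2},\ v^{-3}u^{-1/2},\ v^{-2}u^{-3/2},\ v^{-1}u^{-5/2}),\\(p_{-1},p_0,p_1,p_2)&=(v^{-5/2},\ v^{-5/2},\ v^{-2}u^{-1/2},\ v^{-1}u^{-3/2}),\end{aligned}$$
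$$|W|_*=\max_i\frac{|W_i|}{a_i},\qquad|\Gamma|_*=\max_j\Big(\frac{|\Gamma_j|}{p_j}+\frac{|\Gamma_j(L)|}{p_{j-1}}\Big),\qquad|h|_*=vu^{1/2}|h|+v^{3/2}|h(L)|.$$
The norm $|W|_*$ is admissible.

Let $\mathfrak d$ denote $x\cdot\partial$, the operators $u\partial_\mu$, and the flat Lie derivatives along rotations. Where $r\gtrsim t$, these amount to $u\partial_u$, $v\partial_v$ and $\partial_\theta$ acting on null components. Define
$$\|f\|_S=\sup_{t,r}\Big(\frac rv\Big)^{1/2}\Big(\int_{(t,r\theta)\in\mathcal D}|f|^4d\theta\Big)^{1/4},\qquad[F]=\sup_{\mathcal D}|F|_*+\big\||\mathfrak dF|_*\big\|_S .$$

**Bootstrap Assumption 3.1.** The chart exists at time $T$, and $[W]\le\delta$.

This is assumed from here to §7.1.

### 3.3 First consequences

**Proposition 3.2.** $[\Gamma]+[h]\lesssim[W]$. *In particular $\mathcal N_T$ is a local diffeomorphism.*

*Proof.* Along the segment $x_s$ the null tetrad is constant, and
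$$u_s=su+(1-s)T,\qquad v_s\simeq v+u_s,\qquad|y|\le T-u .$$
Thus $|y|\,|ds|\le|du_s|$. With the weights evaluated at $(u',v')$, where $v'=v+u'$, direct integration gives
$$\int_u^\infty\Big(\frac{v'}v\Big)^{1/2}a_{j+2}\,du'\lesssim p_j\quad(-1\le j\le2),\qquad\int_u^\infty\Big(\frac{v'}v\Big)^{1/2}(p_1,p_2)\,du'\lesssim(v^{-3/2},v^{-1}u^{-1/2}).\tag{3.2}$$
By (2.2), $R(y,Y)_j$ involves only $W_i$ with $i\le j+2$, and only $i\le j+1$ when $Y=L$. Also $v^{-3/2}a_{j+2}\lesssim a_{j+1}$. So (2.7) gives the undifferentiated part of
$$[\hat\Gamma]\lesssim[W](1+[\hat h]),\qquad[\hat h]\lesssim[\hat\Gamma].\tag{3.3}$$

Now differentiate (2.7). Rotations commute with it. For the other operators,
$$u\partial_\mu\big(F(x_s)\big)=su\,(\partial_\mu F)(x_s),\qquad x\cdot\partial\big(F(x_s)\big)=\big(x\cdot\partial F-(1-s)T\partial_tF\big)(x_s),$$
and both $su$ and $(1-s)T$ are at most $u_s$.

A derivative falling on $y$ produces a vector of size $O(v)$. This is $O(T-u)$ if $u\le T/2$. If $u\ge T/2$, then $u_s\simeq v_s\simeq T$ on the whole segment and the bound is immediate.

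The map $x\mapsto x_s$ sends spheres to spheres. Minkowski's inequality in $\|\cdot\|_S$ therefore costs the factor $(v_s/sv)^{1/2}$. This is covered by $s\,ds$ and by (3.2), which proves (3.3). Absorb $[\hat h]$ and invert $1+\hat h$. ∎

**Lemma 3.3.** *In every admissible norm, $|\mathfrak d^{\le1}F|\simeq|\mathcal L^{\le1}F|$ and $|D_YF|\lesssim\langle Y\rangle|\mathcal L^{\le1}F|$.*

*Proof.* First suppose $h=\Gamma=0$. At a given point, the Lorentz algebra is spanned by the rotations, the radial boost, and the null rotations $L\wedge Y$ with $Y$ angular. The last two kinds have $\Omega_0=0$, so they act boundedly on components. Their vectorfields are $\frac12(vL-u\underline L)$ and $\pm uY$, while $x\cdot\partial=\frac12(vL+u\underline L)$. This proves the flat case.

In general, if $|Y|\lesssim v$, Proposition 3.2 gives $|h(Y)|\lesssim\delta u$ and $\langle\Gamma(Y)\rangle\lesssim\delta$. Hence $|D_YF-\partial_YF|\lesssim\delta|\mathfrak d^{\le1}F|$, which can be absorbed. ∎

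**Lemma 3.4.** *Along a geodesic with tangent $\ell$ and affine parameter $s$,*
$$\frac{d\ell}{ds}=-\Gamma(\ell)\ell,\qquad\frac d{ds}(x-s\ell)=h(\ell)+s\Gamma(\ell)\ell .$$
*Wherever $s\simeq v$ and $|x-s\ell|\lesssim u$, we have*
$$|h(\ell)|+v|\Gamma(\ell)\ell|\lesssim[W]v^{-3/2},\qquad|\Gamma(\ell)|\lesssim[W]p_1.$$

*Proof.* The identities follow from $\dot x=\ell+h(\ell)$. Since $x=rL+ue_0$, we have $\ell=(r/s)L+O(1/w)$. This gives the bound on $h(\ell)$. As $p_j\le wp_{j-1}$, it also gives $|\Gamma_j(\ell)|\lesssim[W]p_{j-1}$. Finally, $\Gamma_2$ annihilates $L$. ∎

## 4. Main result

Bold letters distinguish the geometric functions from the coordinates.

**Theorem 4.1.** *Suppose that $\mathcal M$ has initial layers $\varepsilon$-close to Minkowski space, with $\varepsilon$ small. Then the following hold.*

1. *$\mathcal M$ is future causally geodesically complete.*

2. *We have $\mathcal M=\mathcal M^{\rm int}\cup\mathcal M^{\rm ext}\cup\mathcal L_{\rm bot}\cup\mathcal L_{\rm con}$. The exterior is $\mathcal M^{\rm ext}=\{1\le\mathbf u\le\tau\underline{\mathbf u}\}$, where $g(D\mathbf u,D\mathbf u)=0$ and $g(D\mathbf u,D\underline{\mathbf u})=-2$. The interior is foliated by maximal disks, the level sets of a function $\mathbf t\in[\frac12(1+\tau^{-1}),\infty)$. The two regions meet along $\mathcal T=\{\mathbf u=\tau\underline{\mathbf u}\}$, where $\mathbf t=\frac12(\mathbf u+\underline{\mathbf u})$.*

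3. *In $\mathcal M^{\rm int}$, let $\mathrm{Ric}$ be the Ricci tensor of a slice and $\mathrm{II}$ the second fundamental form of its boundary. Then*
$$|R|+|\mathrm{Ric}|\lesssim\varepsilon\mathbf t^{-7/2},\qquad|g(D\mathbf t,D\mathbf t)+1|\lesssim\varepsilon\mathbf t^{-3/2},$$
$$|D^2\mathbf t|+\Big|\mathrm{tr\,II}-\frac2{\kappa\mathbf t}\Big|+|\widehat{\mathrm{II}}|\lesssim\varepsilon\mathbf t^{-5/2}.$$

4. *In $\mathcal M^{\rm ext}$, take the null pair normal to the spheres $S_{\mathbf u,\underline{\mathbf u}}$ with $e_4=-D\mathbf u$. Let $\mathbf r$ and $\mathbf K$ be their area radius and Gauss curvature. Then $\xi=0$, $\omega=0$, $\eta=\zeta=-\underline\eta$, and*
$$\begin{gathered}|\alpha|+|\beta|\lesssim\varepsilon\underline{\mathbf u}^{-7/2},\qquad|\rho|+|\sigma|+|\mathbf K-\mathbf r^{-2}|\lesssim\varepsilon\underline{\mathbf u}^{-3}\mathbf u^{-1/2},\\|\underline\beta|\lesssim\varepsilon\underline{\mathbf u}^{-2}\mathbf u^{-3/2},\qquad|\underline\alpha|\lesssim\varepsilon\underline{\mathbf u}^{-1}\mathbf u^{-5/2},\qquad|\bar\rho|+|\bar\sigma|\lesssim\varepsilon^2\underline{\mathbf u}^{-3}\mathbf u^{-2},\\|\mathrm{tr}\chi-2/\mathbf r|+|\mathrm{tr}\underline\chi+2/\mathbf r|+|\hat\chi|+|\zeta|\lesssim\varepsilon\underline{\mathbf u}^{-2}\mathbf u^{-1/2},\\|\hat{\underline\chi}|+|\underline\omega|+|\underline\xi|\lesssim\varepsilon\underline{\mathbf u}^{-1}\mathbf u^{-3/2},\\|g(D\underline{\mathbf u},D\underline{\mathbf u})|\lesssim\varepsilon\mathbf u^{-3/2},\qquad|\mathbf r-\tfrac12(\underline{\mathbf u}-\mathbf u)|\lesssim\varepsilon\underline{\mathbf u}^{-1}\mathbf u^{-1}.\end{gathered}$$

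5. *Future null infinity is complete. As $\underline{\mathbf u}\to\infty$, the Bondi mass and the angular momenta*
$$M=\lim\frac{\mathbf r}{8\pi}\int_S\big(-\rho+\tfrac12\hat\chi\cdot\hat{\underline\chi}\big),\qquad J_O=\lim\frac1{8\pi\mathbf r}\int_S\zeta\cdot O$$
*exist, where the $O$ are rotation fields commuting with $e_4$. They tend to $0$ at timelike infinity $\mathbf u=\infty$, and*
$$\frac{dM}{d\mathbf u}=-\lim\frac{\mathbf r}{64\pi}\int_S\mathrm{tr}\chi\,|\hat{\underline\chi}|^2,\qquad\frac{dJ_O}{d\mathbf u}=-\lim\frac1{16\pi\mathbf r}\int_S(2\nabla\underline\omega+\underline\beta)\cdot O .$$

**Remarks on Theorem 4.1.**

(a) The bound for $\underline\beta$ is misprinted with $\mathbf u^{-5/2}$ in [Gr, Theorem 4.2]. The rate above is the one stated in its introduction and proved there.

(b) The statement in [Gr] does not specify the regularity of $\mathbf t,\mathbf u,\underline{\mathbf u}$. Ours are $C^{1,1}$, and bounds on second derivatives are $L^\infty$ bounds.

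(c) The version with data on $\widetilde\Sigma\cup\widetilde{\mathcal C}$ alone is deduced in [Gr] by quoting existence results for the layers. That step is unchanged.

The core of the proof is the following statement.

**Proposition 4.2.** *The chart exists for every $T\ge4$. It is an embedding, and $[W]+[\Gamma]+[h]\lesssim\varepsilon$ uniformly in $T$.*

## 5. The initial layers

### 5.1 The bottom layer

Orthonormalise $\partial_{\tilde x}$ to obtain a frame $e'$ with connection $\Gamma'$. By (a) and Sobolev embedding, $\Gamma'=O(\varepsilon)$ in $L^2_tL^\infty_x$ and in $L^\infty_tL^6_x$. The Sobolev inequality on slices then gives $|R|\lesssim\varepsilon$ in $\mathcal L_{\rm bot}$.

In any frame, $PD^nW=\sum_{i+l=n-1}D^iW*D^lW$. Sum the currents $Q(\cdot)(\cdot,e_0,e_0,e_0)$ over the frame components of the $n$ derivative indices. The divergence of this sum is bounded by
$$|\Gamma||D^nW|^2+|D^nW|\sum_{i+l=n-1}|D^iW||D^lW|.\tag{5.1}$$
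For $n\le2$ and the frame $e'$, the integral of (5.1) over $\mathcal L_{\rm bot}$ is $O(\varepsilon^2)$. Integrating backwards from $\tilde x^0=5$ proves the next lemma.

**Lemma 5.1.** *The flux of $D^{\le2}W$ is $O(\varepsilon^2)$ through every uniformly spacelike graph spanning $\mathcal L_{\rm bot}$, and through the side of $\mathcal L_{\rm bot}$.*

**Lemma 5.2.** *$\mathcal N_T$ maps $\mathcal D\cap\{t\le5\}$ into $\mathcal L_{\rm bot}$. There $e=e'+O(\delta)$, and $x=\tilde x+(1,0)+O(\delta)$ in $C^1$.*

*Proof.* The change of frame $\Lambda$ satisfies $|d\Lambda|\lesssim|\Gamma|+|\Gamma'|$ as long as it is bounded. On $\gamma$ this gives $\Lambda=1+O(\varepsilon)$.

Now dilate the region from a point of the axis. As long as its image lies in $\mathcal L_{\rm bot}$ and $\Lambda$ is bounded, we have $\|d\Lambda\|_{L^6}\lesssim\delta$. Morrey's inequality in four dimensions gives $\Lambda=1+O(\delta)$, and hence $d\tilde x=dx+O(\delta)$. So the image reaches neither the top nor the bottom of the layer. The claim follows by continuity. ∎

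### 5.2 The conical layer

**Lemma 5.3.** *We have $|b-1|+|\partial_tb|+|\partial_\theta b|\lesssim\delta$. On the side of $\mathcal D$, for $t\ge3$:*

- *$\tilde v\simeq v$ and $x=\tilde r\tilde e_4+O(1)$;*
- *the null frame of the layer differs from the flat one by $\exp\Omega$, with $\langle\Omega\rangle\lesssim\delta$.*

*Moreover, $\mathcal D\cap\{u\le2.4\}$ is mapped into the layers.*

*Proof.* Lemma 5.2 covers $t\le5$. Parametrise each generator affinely, with $s=2$ and $\ell=\tilde e_4$ at $t=3$. There $x-s\ell=e_0+O(\delta)$, by (c). By Lemma 3.4 and continuity this persists, and $\ell$ changes by $O(\delta)$.

Since $\ell$ is null, it follows that $u=1+O(\delta)$ and $\ell=(r/s)L+O(\delta/v)$. The conormal of the side is $g_0(\ell,(1+\hat h)\,\cdot)$, which gives the bounds on $b$.

Both $\Gamma(\ell)$ and $D_\ell\tilde e_3,D_\ell\tilde e_4$ are $O(\delta v^{-2})$. So the components of $\tilde e_3$ and $\tilde e_4$ change by $O(\delta)$. This proves the claims on the frames and on $\tilde v$.

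For the expansion of $\ell$, Raychaudhuri's equation gives $\frac d{ds}(2/\mathrm{tr}\chi_\ell)=1+O(s^{-2})$. Therefore, by (b),
$$s\ell=\frac2{\mathrm{tr}\chi_\ell}\,\ell+O(1)=\tilde r\tilde e_4+O(1).$$

Finally, follow $\tilde e_3$ across the layer. Its components change by $O(\delta)$, so $u=1+\tilde u+O(\delta)$. Thus $\tilde u=3/2$ is not reached in $\{u\le2.4\}$. ∎

### 5.3 Initial fluxes

**Proposition 5.4.** *For $\Phi=\mathcal L^{\le2}W$, the flux of $Q(\Phi)(\cdot,K,K,e_0)$ through the bottom and the side of $\mathcal D$ is $O(\varepsilon^2)$.*

*Proof.* For $t\le4$ we have $\mathcal L_{Z'}\mathcal L_ZW=D^2_{Z',Z}W+O(|D^{\le1}W|)$. Lemma 5.1 applies, together with the trace inequality on slices for the lower order terms.

Now let $t\ge3$ on the side, so that $u\simeq1$ and $w\simeq v$. We take components in the frame of the layer. By Lemma 5.3, this changes admissible norms by bounded factors, and the flux density is $O(|\Phi|^2_{\mathcal C})$.

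*Step 1: the commutators in this frame.* Let $V\in\{\tilde e_3,\tilde r\tilde e_A,\tilde r\tilde e_4\}$ and $Y=x-\tilde r\tilde e_4$. By Proposition 3.2 and (b),
$$D_Vx=V+h(V)+\Gamma(V)x=V+O(1),\qquad D_V(\tilde r\tilde e_4)=V+O(1),\qquad D_V\Omega=O(1).$$
So the components of $Y$ and $\Omega$ are bounded, and so are their $\tilde{\mathfrak d}$-derivatives. The same then holds for the coefficients of $Z=\tilde r\Omega\tilde e_4+\Omega Y$ in the basis $V$.

On components, $\mathcal L_Z=\nabla_Z+\mathsf M$ with $\mathsf M\in\mathfrak{so}(1,3)$. The leading terms of $\mathsf M_0$ cancel:
$$\mathsf M_0=c\,g(D_Z\tilde e_4-\Omega\tilde e_4,\tilde m)=c\,\big((\chi-\tilde r^{-1})Z+2Z^3\eta+\tilde r^{-1}\Omega Y\big)\cdot\tilde m .$$
Apart from components of $\Omega$, the entry $\mathsf M_1$ is linear in $\tilde r\zeta,\tilde r\omega,\underline\omega$, and $\mathsf M_2$ is linear in $\tilde r\underline\chi,\tilde r\underline\eta$. Hence $\langle\mathsf M\rangle\lesssim1$.

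Put $\mathcal G=v^2|\tilde{\mathfrak d}\Gamma_g|+v|\tilde{\mathfrak d}\underline\omega|$ and $\mathcal G'=v|\tilde{\mathfrak d}\hat{\underline\chi}|$. Then
$$|\tilde{\mathfrak d}\mathsf M_0|\lesssim\frac{1+\mathcal G}v,\qquad|\tilde{\mathfrak d}\mathsf M_1|\lesssim1+\frac{\mathcal G}v,\qquad|\tilde{\mathfrak d}\mathsf M_2|\lesssim1+\frac{\mathcal G}v+\mathcal G'.$$
Using $|W_i|\lesssim a_i$, we obtain
$$|\mathcal L^{\le2}W|_{\mathcal C}\lesssim|\tilde{\mathfrak d}^{\le2}W|_{\mathcal C}+v^{-1}|\tilde{\mathfrak d}^{\le1}\underline\alpha|+v^{-2}(\mathcal G+\mathcal G')+v^2\mathcal G'|\alpha|.\tag{5.2}$$

*Step 2: integration.* The first term is $O(\varepsilon)$ in $L^2$ by (b). The trace inequality along $\tilde e_3$ shows that $\tilde{\mathfrak d}^{\le1}\underline\alpha$, $v\underline\beta$ and $v^2\rho$ are $O(\varepsilon)$ in $L^2$ of each sphere. On a dyadic piece $\mathcal P=\{v\simeq v_*\}$ of the cone, it also gives $\int_{\mathcal P}\mathcal G^2\lesssim\varepsilon^2v_*^{7/2}$.

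For $\mathcal G'$ we use the structure equations:
$$\nabla_3\hat{\underline\chi}=-\underline\alpha+O(\varepsilon/v),\qquad|\tilde r\nabla_4\hat{\underline\chi}|+|\tilde r\,\mathrm{div}\,\hat{\underline\chi}|\lesssim v|\underline\beta|+v^{-2}\mathcal G+\varepsilon/v .$$
Integration by parts gives $\int|\nabla\hat{\underline\chi}|^2=2\int(|\mathrm{div}\,\hat{\underline\chi}|^2-\tilde K|\hat{\underline\chi}|^2)$ on each sphere. The Gauss equation bounds the Gauss curvature $\tilde K$ in $L^1$. Hence $\int_{\mathcal P}\mathcal G'^2\lesssim\varepsilon^2v_*^3$.

This controls the two middle terms of (5.2). For the last one, the Sobolev inequality on $\mathcal P$, in the variables $(t/v_*,\theta)$, gives
$$\int_{\mathcal P}v^4\mathcal G'^2|\alpha|^2\lesssim v_*^7\sup_{\mathcal P}|\alpha|^2\lesssim\int_{\mathcal P}|v^2\tilde{\mathfrak d}^{\le2}\alpha|^2 .$$
The sum over the pieces is $O(\varepsilon^2)$. ∎

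## 6. Global energy estimates

Cover $\mathcal D$, with bounded overlap, by *boxes* of three kinds:

- the set $\{t\le10\}$;
- sets $\{t\simeq t_*,\ r\le t/2\}$, with variables $x/t_*$;
- sets $\{t\simeq t_*,\ u\simeq u_*\}$ on which $r\gtrsim t$, with variables $(t/t_*,u/u_*,\theta)$.

All weights are comparable to constants on a box. By Lemma 5.3, the boxes can be chosen so that their time slices are uniformly Lipschitz domains. Derivatives in the box variables are controlled by $\mathfrak d$, and hence by $\mathcal L$.

**Lemma 6.1** (Null condition).
$$\langle\Gamma\rangle^\sharp+u^{-1}|h|^\sharp+\langle\pi\rangle^\sharp+\langle\Theta\rangle^\sharp\lesssim\delta,\qquad\big\|\langle\mathcal L\pi\rangle^\sharp+\langle\mathcal L\Theta\rangle^\sharp\big\|_S\lesssim\delta.\tag{6.1}$$

*Proof.* We have $|Z|\lesssim v$ and $|Z^{\underline L}|\lesssim u$. Hence
$$\langle\Gamma_a\rangle+\langle\pi_a\rangle+\langle[\Gamma_a,\Omega]\rangle\lesssim u^{-1}|h_a|+w\big(|\Gamma_0(e_a)|+|\Gamma_1(e_a)|\big)+|\Gamma_2(e_a)|.$$
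The right side is $O(\delta v^{-3/2})$ in the direction $L$, and $O(\delta v^{-1}u^{-3/2})$ in all directions.

By (2.2), $|R(Y,Z)_j|\lesssim\delta va_{j+n}$, where $n=0,1,2$ for $Y=L$, $Y$ angular and $Y=\underline L$ respectively. So $\langle R(Y,Z)\rangle\lesssim\delta v(wa_n+a_{n+2})$. In the three cases this is at most a constant times
$$\delta v^{-3/2}u^{-1},\qquad\delta v^{-1}u^{-3/2},\qquad\delta u^{-5/2}.$$
This proves the first bound.

The tensors $\mathfrak dZ$ and $\mathfrak d\Omega$ obey the same bounds as $Z$ and $\Omega$. By the Leibniz rule, the same computation bounds $\mathfrak d\pi$ and $\mathfrak d\Theta$ in $\|\cdot\|_S$. Now apply Lemma 3.3. ∎

**Proposition 6.2.** *Let*
$$\mathcal E^2=\sup_t\int_{\mathcal D\cap\{t={\rm const}\}}|\mathcal L^{\le2}W|_\Sigma^2+\int_{\mathcal D}|\mathcal L^{\le2}W|^2_{\mathcal D}.$$
*Then $\mathcal E\lesssim\varepsilon$.*

*Proof.* Let $\Phi$ be one of the fields $\mathcal L^{\le2}W$. Write (2.6) as $P\Phi=\sigma^aF_a$. Expanding $\mathcal L'NW$ with (2.5), and using Lemmas 3.3 and 6.1, we get
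$$|F|^\sharp_{\mathcal D}\lesssim\delta|\mathcal L^{\le2}W|_{\mathcal D}+\big(\langle\mathcal L\pi\rangle^\sharp+\langle\mathcal L\Theta\rangle^\sharp\big)|\mathcal L^{\le1}W|_{\mathcal D}.$$
On a slice of a box, with normalised measure, the bracket is $O(\delta)$ in $L^4$. The embedding $H^1\subset L^4$ applies to the other factor. Hence $\int_{\mathcal D}(|F|^\sharp_{\mathcal D})^2\lesssim\delta^2\mathcal E^2$.

Consider the current
$$\mathcal J=(1+u^{-1/2})\,Q(\Phi)(\cdot,K,K,e_0).$$
We have
$$D_aK=\partial_aK+\partial_{h_a}K+\Gamma_aK,\qquad D_ae_0=\Gamma_ae_0,\qquad D_au=-L_a+\partial_{h_a}u .$$
The term $\partial_aK$ drops out of $\mathrm{div}\,\mathcal J$, because $K$ is conformal Killing for $g_0$. Also $u\,\partial_\mu K\prec K$. So (3.1) and (6.1) give
$$\mathrm{div}\,\mathcal J=\tfrac12u^{-3/2}Q(\Phi)(L,K,K,e_0)+O\big(\delta|\Phi|^2_{\mathcal D}+|F|^\sharp_{\mathcal D}|\Phi|_{\mathcal D}\big).$$

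Integrate over the part of $\mathcal D$ below a slice. The flux through the slice controls $\int|\Phi|_\Sigma^2$. The main term controls the spacetime integral of $u^{-3/2}|\Phi|^2_{\mathcal C}$. The rest of $|\Phi|_{\mathcal D}^2$ is controlled because $t^{-3/2}$ is integrable. With Proposition 5.4 we obtain $\mathcal E^2\lesssim\varepsilon^2+\delta\mathcal E^2$. ∎

## 7. Curvature estimates and continuation

### 7.1 Improvement of the bootstrap assumption

**Proposition 7.1.** $[W]\lesssim\varepsilon$.

*Proof.* Let $\Phi=\mathcal L^{\le1}W$. A slice of a box has volume $\simeq uv^2$. The trace embedding of $H^1$ into $L^4$ of spheres, and the embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$, give
$$\big\|vu^{1/2}|\Phi|_\Sigma\big\|_S+\sup vu^{1/2}|W|_\Sigma\lesssim\mathcal E .$$
These are the required rates, except for the components $i=0,1$ in the region $t/2\le r+b\le t$ with $t\ge10$.

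There put $f=t^2\Phi_i$. By (2.3) and (2.4), the equation for $\underline L\Phi_i$ involves only $r^{-1}\eth\Phi_{i+1}$, $r^{-1}\Phi_i$ and error terms. The component $\Phi_{i+1}$ still has weight $v^2$ in $|\cdot|_\Sigma$. So $\partial_rf=f_1+f_2$, where $|f_1|\lesssim t^{-1}|\mathcal L^{\le2}W|_\Sigma$ and $f_2$ comes from $NW$. By (6.1),
$$\|f_2\|_{L^4_\theta}\lesssim\delta[W]\,t^2\big(u^{-3/2}a_1+(uv)^{-3/4}a_2\big)\lesssim\delta[W]\,t^{-3/2}u^{-5/4}.$$

Let $X=\|\sup_r|f|\|_{L^4_\theta}$, and use the measure $dr\,d\theta$. Integrating $\partial_r|f|^4$ gives
$$X^4\lesssim\|f\|_{L^6}^3\big(\|f_1\|_{L^2}+t^{-1}\|f\|_{L^2}\big)+X^3\|f_2\|_{L^1_rL^4_\theta}.$$
On each sphere $\{r+b=\rm const\}$ we have $\|f\|_{L^6}^6\lesssim\|f\|_{L^4}^4\|f\|^2_{H^1}$. Integrating over these spheres gives $\|f\|^3_{L^6}\lesssim X^2\mathcal E/t$. It follows that $X\lesssim(\mathcal E+\delta[W])t^{-3/2}$.

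This is the required $L^4$ bound. Lemma 3.3 and Morrey's inequality on the same spheres give the pointwise bound for $W_0$ and $W_1$. Thus $[W]\lesssim\mathcal E+\delta[W]$. ∎

### 7.2 Proof of Proposition 4.2

*Step 1: the first chart.* Take $T=4$. Grow the region $\{|x-x_T|\le\lambda,\ t_0\le t\le4\}$, stopping each ray at $\widetilde{\mathcal C}$.

As long as $e$ is boundedly related to $e'$, the bound $|R|\lesssim\varepsilon$ and (2.7) give $\hat h,\hat\Gamma=O(\varepsilon)$. The proof of Lemma 5.2 then gives $e=e'+O(\varepsilon)$ and $x=\tilde x+(1,0)+O(\varepsilon)$ in $C^1$. So the chart exists at $T=4$. Lemma 5.1 and the trace inequality give $[W]\lesssim\varepsilon$.

Now fix $T_*<\infty$, and suppose that Assumption 3.1 holds at some $T\le T_*$. We show that it holds on $[T,T+\eta]$, with $\eta>0$ independent of $T$.

*Step 2: injectivity.* By Lemmas 5.2 and 5.3, $\mathcal N_T$ is injective on the bottom and side of $\mathcal D$, and their image is achronal. Suppose that two points have the same image. Lift a past-directed timelike curve from that image to both points. Both lifts end on the bottom or side. By achronality they do so at the same parameter, and hence at the same point. So the lifts coincide.

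*Step 3: higher derivatives.* Apply (5.1) in $\mathcal D$ with the frame $e$. The initial fluxes are bounded in terms of $n$, $T_*$ and the smooth layers. Proposition 6.2 covers $n\le2$.

For $n\ge3$, estimate the products in $L^4\times L^4$. The resulting inequality is linear in the top order energy. By induction and Grönwall's lemma, all $D^nW$ are bounded. Differentiating (2.7) repeatedly then bounds all derivatives of $h$ and $\Gamma$, uniformly in $T\le T_*$.

*Step 4: extension.* By local existence, the part $\{u\ge2\}$ of the top slice has a future neighbourhood of uniform thickness with uniform smooth bounds. By maximality this neighbourhood lies in $\mathcal M$. By Lemma 5.3, the rest of the slice lies in a fixed compact part of the layers, away from their future boundary.

Smooth dependence of geodesics on their data, and transversality to $\widetilde{\mathcal C}$, show that the chart exists on $[T,T+\eta]$. On this interval $[W]$ changes by at most a constant times $\eta$. By Proposition 7.1, it stays below $\delta$ if $\eta$ is small.

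So Assumption 3.1 holds for all $T$, and Propositions 3.2 and 7.1 give the bounds. ∎

The norm $[F]$ bounds all first derivatives in $L^4$ on the slices of a box. Morrey's inequality on slices, and averaging over balls to compare different slices, give:
$$W,\ \Gamma,\ h\ \text{ satisfy their pointwise bounds also in }C^{1/4}\text{ of each box.}\tag{7.1}$$

## 8. Null connection estimates in the exterior

Let $\|\cdot\|_n$ be the $C^{n,1/4}(\mathbb S^2)$ norm at fixed $(u,v)$. Write
$$A_j=\Gamma_j(\bar m),\qquad B_j=\Gamma_j(m),\qquad G_j=(A_j,B_j),\qquad C_j=\Gamma_j(\underline L),\qquad H=\Pi h\Pi .$$
Hats denote the same components of $\hat\Gamma$. Put $q_j=va_{j+2}$.

Suppose that $h(N)=\Gamma(N)=0$, where $N=L$ (upper sign) or $N=\underline L$ (lower sign). Put $\mathsf s(Y)=\Pi(\Gamma(Y)N\pm h(Y)/r)$. Then $[e_N,e_Y]=-D_YN$, and the angular part of $D_YN$ is $\pm\Pi Y/r+\mathsf s(Y)$. So for $Y\in\{m,\bar m,\underline L\}$, equations (2.1) become
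$$\begin{aligned}N\Gamma(Y)\pm r^{-1}\Gamma(\Pi Y)&=R(N,Y)-\Gamma(\mathsf s(Y)),\\Nh(Y)\pm r^{-1}h(\Pi Y)&=-\Gamma(Y)N-h(\mathsf s(Y)).\end{aligned}\tag{8.1}$$
For angular $Y$ these are transport equations for $r\Gamma(Y)$ and $rh(Y)$. By (2.2), the equation for $A_j$ contains no curvature when $N=L$. The same is true of $B_j$ when $N=\underline L$.

Suppose in addition that $h(m)$ is tangent to the cones generated by $N$. Then $G_j=\hat G_j\circ(1+H)$. Restricting (2.1) to a sphere and using (2.3) gives
$$\eth\hat A_j-\bar\eth\hat B_j=f_j:=r\,R(\vartheta m,\vartheta\bar m)_j+c\hat B_{j+1}+c\hat A_{j-1}+r\!\!\sum_{i+l=j+1}\!\!c\,\hat A_i\hat B_l.\tag{8.2}$$
So one half of $G_j$ gains a derivative by transport, and (8.2) passes the gain to the other half.

### 8.1 The last cone

In the normal gauge, $\{v=T\}$ is the past light cone of $\gamma(T)$. On it $h(\underline L)=\Gamma(\underline L)=0$, and $e_m$ is tangent to it by the Gauss lemma.

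**Lemma 8.1.** *Let $\varrho=r/T$. On $\{v=T,\ u\ge3/2\}$,*
$$\begin{gathered}\|G_j\|_1\lesssim\varepsilon\varrho p_j,\qquad\|H\|_1+\|h(m)\|_0+p_j^{-1}\|B_j\|_0\lesssim\varepsilon\varrho\,v^{-1}u^{-1/2},\\\|h^{\underline L}(m)\|_0+|\mathrm{tr}H|\lesssim\varepsilon T^{-3/2},\qquad\|\partial_u(rA_j)\|_0\lesssim\varepsilon q_j,\qquad\|\partial_u(rh(m))\|_0\lesssim\varepsilon u^{-3/2}.\end{gathered}$$

*Proof.* Integrate (8.1) from the vertex, using (7.1). This gives $\|\mathsf s(m)\|_0\lesssim\varepsilon p_2$ and all the bounds except those in $\|\cdot\|_1$. The improved bounds hold because the source for $B_j$ is quadratic, the linear source for $h^{\underline L}(m)$ is $G_1$, and that for $\mathrm{tr}H$ is $B_2$. In particular $\|f_j\|_0\lesssim\varepsilon\varrho p_j$.

Let $X_1=\sup\|G_j\|_1/(\varrho p_j)$ and $X_2=\sup vu^{1/2}\|H\|_1/\varrho$. Both are finite by smoothness. Differentiating the curvature-free equations in $\theta$ gives
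$$X_2\lesssim X_1+\varepsilon X_2,\qquad\|B_j\|_1\lesssim\varepsilon(X_1+X_2)\varrho p_j .$$
The Schauder estimate for (8.2) then gives $X_1\lesssim\varepsilon+\varepsilon(X_1+X_2)$. ∎

### 8.2 The outgoing gauge

Let $\mathcal X=\{u\ge3/2,\ t\ge2+\kappa/3,\ r\ge\kappa(t-1)/2\}$. From each point of $\mathcal X\cap\{v=T\}$, send backwards the null geodesic with tangent $e_L$ and affine parameter $r$. Transport the frame in parallel along it. This defines a new gauge $\mathcal O_T$ on $\mathcal X\cap\{v\le T\}$.

These geodesics need not be orthogonal to the spheres, but the defect vanishes as $T\to\infty$. This is why no special foliation of the last cone is needed.

For the rest of this section, $x,h,\Gamma,W$ refer to the new gauge. Let $x'$ be the normal coordinates and $\Lambda$ the change of frame. Integrating Lemma 3.4 backwards gives
$$|x'-x|\lesssim\varepsilon v^{-1/2},\qquad|\Lambda-1|\lesssim\varepsilon v^{-1}u^{-1/2}.\tag{8.3}$$
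So the geodesics stay in $\mathcal D$, and $|W_i|\lesssim\varepsilon a_i$.

We have $h(L)=\Gamma(L)=0$. At $v=T$, the values of $h$ and $\Gamma$ on $m,\bar m,\underline L$ are those of the normal gauge. Integrating (8.1) gives $\mathsf s(m)=O(\varepsilon p_1)$, $\mathsf s(\underline L)=O(\varepsilon p_0)$, and
$$\begin{gathered}rA_j=(rA_j)|_{v=T}+O(\varepsilon u^{-1/2}p_j),\qquad B_j=O(\varepsilon p_{j-1}),\qquad C_j=O(\varepsilon p_j),\\rH=(rH)|_{v=T}+O(\varepsilon v^{-1/2}),\qquad rh^L(m)=(1-v/T)\,\mathsf b_T+O(\varepsilon v^{-1/2}),\\\Pi h(\underline L)=O(\varepsilon v^{-3/2}),\qquad h^L(\underline L)=O(\varepsilon v^{-1}u^{-1/2}),\qquad h^{\underline L}=O(\varepsilon T^{-1/2}v^{-1}).\end{gathered}\tag{8.4}$$
Here $\mathsf b_T=cT\,\overline{rA_1}|_{v=T}$, so $\|\mathsf b_T\|_1\lesssim\varepsilon u^{-1/2}$.

It follows that $\partial x'/\partial x=1+O(\varepsilon v^{-1}u^{-1/2})$. So $\mathcal O_T$ is an embedding, and $x\mapsto x'$ is bi-Lipschitz on boxes.

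The two null frames differ by $\exp\Omega$, and $d\Lambda$ is given by the difference of the two connections. Hence $w\Omega_0,\Omega_1,\Omega_2$ are uniformly Lipschitz on boxes. So (7.1) holds for $W$ in the new gauge. A second integration gives (8.4) in $\|\cdot\|_0$, and bounds $h,\Gamma$ in $C^{1/4}$ on compact sets.

**The limit $T\to\infty$.** In $\mathcal D$, a point $x'$ is joined to $(2v',0)$ by a timelike segment. The image of this segment lies in the compact set $J^-(\gamma(2v'))$. The frames of all the normal charts agree on $\gamma$ and have bounded connections. So they are boundedly related along the segment.

Therefore $\mathcal N_T$, $\mathcal O_T$ and their frames are locally bounded in $C^{1,1/4}$. Along a subsequence they converge to embeddings $\mathcal N$ and $\mathcal O$. The bounds and the transport equations persist, and (2.1) holds in distributions.

In the limit $h^{\underline L}=0$, which says that $Du=-e_L$. Thus $u$ is optical and $v$ is affine. By (8.4), $\|G_1\|_0\lesssim\varepsilon p_0$.

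As $v\to\infty$, the quantities $rA_j$, $rH$ and $rh^L(m)$ tend to limits $\mathsf A_j$, $\mathsf H$ and $\mathsf b$. By Lemma 8.1, $\mathsf A_0=\mathsf A_1=\mathrm{tr}\,\mathsf H=0$, and
$$u\|\mathsf A_2\|_1+u^2\|\partial_u\mathsf A_2\|_0+\|\mathsf H\|_1+u\|\partial_u\mathsf H\|_0+\|\mathsf b\|_1\lesssim\varepsilon u^{-1/2}.\tag{8.5}$$

### 8.3 One more derivative

**Lemma 8.2.** *In the gauge $\mathcal O$,*
$$\|h(m)\|_{C^{1,1/8}(\mathbb S^2)}+u|\partial_uh(m)|\lesssim\varepsilon v^{-1}u^{-1/2},\qquad\|h(\underline L)\|_{C^{1,1/8}(\mathbb S^2)}+u|\partial_uh(\underline L)|\lesssim\varepsilon u^{-3/2}.$$

*Proof.* By (8.4), equation (8.2) holds with $\|f_j\|_0\lesssim\varepsilon p_j$. The components $(\underline L,\bar m)$ and $(\underline L,m)$ of (2.1) give
$$\|\underline L(r\hat A_j)-\bar\eth\hat C_j\|_0+\|\underline L(r\hat B_j)-\eth\hat C_j\|_0\lesssim\varepsilon q_j.\tag{8.6}$$

*Step 1: derivatives of $G_j$ and $H$.* Let $\partial$ be a difference quotient.

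- If it is taken along a rotation, put $\lambda_j=vp_j$ and $\mu=u^{-1/2}$.
- If it is taken in $u$, put $\lambda_j=q_j$ and $\mu=u^{-3/2}$.

In both cases
$$\|\partial(r\hat B_j)\|_0\lesssim\|\partial(r\hat A_j)\|_0+\varepsilon\lambda_j .$$
In the first case, solve (8.2) for $\hat B_j$. Modulo a finite rank term, the operator $\bar\eth^{-1}\eth$ is bounded on $C^{1/4}$ and commutes with rotations, and $\bar\eth^{-1}$ gains a derivative. In the second case, average (8.6) over the $u$-interval. Its first part bounds the average of $\hat C_j$ in $\|\cdot\|_1$, and its second part gives the claim.

At fixed $u$, let $X_1=\sup\|\partial(rA_j)\|_0/\lambda_j$ and $X_2=\sup\|\partial(rH)\|_0/\mu$. These are finite by (8.4). The last display gives
$$\|\partial(rG_j)\|_0\lesssim(\varepsilon+X_1+\varepsilon X_2)\lambda_j,\qquad\|\partial\mathsf s(m)\|_0\lesssim(\varepsilon+X_1+X_2)\mu v^{-2}.$$
Insert these bounds in
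$$L(rA_j)=-rG_j\cdot\mathsf s(\bar m),\qquad L(rH)=-r\,\Pi\Gamma(\cdot)L-rH\mathsf s ,$$
and integrate from infinity using (8.5). Since $\mu p_j\lesssim\lambda_j$ and $\int_v^\infty\lambda_0\lesssim\mu$, we obtain
$$X_1\lesssim\varepsilon+\varepsilon(X_1+X_2),\qquad X_2\lesssim\varepsilon+X_1+\varepsilon X_2.$$
Hence $X_1+X_2\lesssim\varepsilon$, uniformly in the step of the quotient. Then (8.6) gives $\|\hat C_j\|_1\lesssim\varepsilon q_j$.

We have $C_j=\hat C_j+\hat G_j\cdot\Pi h(\underline L)$. So the transport equation for $\Pi h(\underline L)$ yields $\|\Pi h(\underline L)\|_1\lesssim\varepsilon v^{-1}u^{-1/2}$, and then $\|C_j\|_1\lesssim\varepsilon q_j$.

*Step 2: derivatives of $h^L$.* Interpolating with the better bounds in $\|\cdot\|_0$ gives
$$\|G_1\|_{C^{1,1/8}}\lesssim\varepsilon p_1w^{-1/16},\qquad\|C_j\|_{C^{1,1/8}}\lesssim\varepsilon q_jw^{-1/16}.$$
The sources $rG_1$ and $C_1$ of $rh^L(m)$ and $h^L(\underline L)$ are now integrable in $v$. This proves the $C^{1,1/8}$ bounds.

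Applying $[e_{\underline L},e_m]=e_m/r+O(\varepsilon p_2)$ to the function $v$ gives
$$e_{\underline L}h^L(m)=e_mh^L(\underline L)+O(\varepsilon p_2).$$
With Step 1, this bounds $\partial_uh(m)$.

*Step 3: the derivative $\partial_uh(\underline L)$.* The components $W_i$ are $C^1$, because $g$ is smooth. For $j=0,1$, equation (2.4) reads
$$e_{\underline L}W_{j+1}=c\,e_mW_{j+2}+O(\varepsilon q_jv^{-2}).$$
Apart from $\partial_uW_{j+1}$, only derivatives in $\theta$ and $v$ occur here. In the $\theta$-derivatives substitute
$$cW_{i+1}=LC_i+G_i\cdot\mathsf s(\underline L),\tag{8.7}$$
which is part of (8.1). Then move $L$ to the outside in every term, using $[L,e_m]=-D_mL$. By Steps 1 and 2,
$$\partial_uW_{j+1}=LU_j+V_j,\qquad|U_j|+v|V_j|\lesssim\varepsilon d_j,\qquad d_j=v^{-1}q_{j+1}w^{-1/16}.$$
The leading term of $U_j$ is $c\,e_mC_{j+1}$.

Take a difference quotient $\partial$ in $u$ of (8.7) and integrate from infinity:
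$$|\partial C_j|\lesssim\varepsilon d_j+\varepsilon\int_v^\infty p_j\,|\partial\mathsf s(\underline L)|\,dv'.$$
For $j=0$, this and the equation for $\Pi h(\underline L)$ close by absorption, as in Step 1. They give
$$|\partial\mathsf s(\underline L)|+v^{-1}|\partial\Pi h(\underline L)|\lesssim\varepsilon v^{-2}u^{-3/2}.$$
Hence $|\partial C_1|\lesssim\varepsilon d_1$. One more integration gives $|\partial h^L(\underline L)|\lesssim\varepsilon u^{-5/2}$. ∎

### 8.4 The null connection coefficients

Set $\mathbf u=u-1$ and $\underline{\mathbf u}=v-1$. Let $Y_A$ be an orthonormal angular basis and put $f_A=-2h^L(Y_A)$. The frame adapted to the spheres is
$$e_4=e_L,\qquad e_A=e_{Y_A}+\tfrac12f_Ae_L,\qquad e_3=e_{\underline L}+f^Ae_{Y_A}+\tfrac14|f|^2e_L .$$
This change of frame is generated by an $\Omega_2$ of size $|f|$, so it preserves the curvature bounds. The relations $\xi=\omega=0$ and $\eta=\zeta=-\underline\eta$ hold in any geodesic null foliation.

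By (8.1) and Lemma 8.2, $f$, $\partial_\theta f$, $v\partial_vf$ and $u\partial_uf$ are $O(\varepsilon v^{-1}u^{-1/2})$. Differentiating the frame gives
$$\begin{gathered}\chi=r^{-1}+\mathsf s,\qquad\zeta=cf/r+O(\varepsilon p_0),\qquad\underline\omega=O(\varepsilon p_1),\qquad\underline\xi=O(\varepsilon p_2),\\\mathrm{tr}\underline\chi=-2/r+c\,\mathrm{Re}B_2+O(\varepsilon p_1),\qquad\hat{\underline\chi}=cA_2+O(\varepsilon p_1),\qquad g(Dv,Dv)=O(\varepsilon v^{-1}u^{-1/2}).\end{gathered}\tag{8.8}$$

Let $\phi^2=r^2/\det(1+H)$ be the area density of the spheres. Since $\mathrm{tr}\,\mathsf H=0$, we have $\phi-r\to0$ as $v\to\infty$. Raychaudhuri's equation reads $L^2\phi=-\frac12|\hat\chi|^2\phi=O(\varepsilon^2v^{-3}u^{-1})$. Hence $\phi$, and with it $\mathbf r$, equals $r+O(\varepsilon^2v^{-1}u^{-1})$.

With (8.4) and the Gauss equation, this proves item 4 of Theorem 4.1, except for $\bar\rho$ and $\bar\sigma$.

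## 9. Maximal connection estimates in the interior

The hypersurface $\mathcal T$ is parametrised by $\mathsf F(\mathbf t,\theta)=\mathcal O(\mathbf t+1,\kappa\mathbf t\theta)$. Fix $\mathbf t_*\ge\frac12(1+\tau^{-1})$. We work in the chart $\mathcal N$, on the cylinder $|t-1-\mathbf t_*|<\kappa\mathbf t_*/2$, $r<2\kappa\mathbf t_*$. Rescale it by $\mathbf t_*$ and put $\epsilon=\varepsilon\mathbf t_*^{-3/2}$. By (7.1), $h$, $\Gamma$ and $R$ are $O(\epsilon)$ in $C^{1/4}$.

**Local coordinates.** On a slightly smaller smooth domain, let $z^\mu$ be harmonic for the Riemannian metric $\sum_a(\vartheta^a)^2$, with $z=x$ on the boundary. Then $z-x=O(\epsilon)$ in $C^{1,1/4}$. The functions $U_a=e_a(z)$ satisfy
$$\sum_ae_aU_a=\Gamma*U,\qquad e_aU_b-e_bU_a=\Gamma*U .$$
This system is elliptic, with $C^{1/4}$ coefficients. So $U=1+O(\epsilon)$ in $C^{1,1/4}$ in the interior. In the coordinates $z$ we therefore have $g=g_0+O(\epsilon)$ in $C^{1,1/4}$.

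By (8.3) and Lemma 8.2, $z\circ\mathsf F$ differs from the flat parametrisation by $O(\epsilon)$ in $C^{2,1/8}(\mathbb S^2)$. The same holds for its first $\mathbf t$-derivative in $C^{1,1/8}(\mathbb S^2)$, and for its second in $L^\infty$.

We may assume that $\mathsf F$ is smooth in $\mathbf t$. Indeed, mollification in $\mathbf t$ preserves these bounds, and the estimates below pass to the limit.

**The slices.** Extend $\mathsf F(\mathbf t,\cdot)$ to a disk that is $O(\epsilon)$-close to the flat one in $C^{2,1/8}$. Displace it by $\psi\,\partial_{z^0}$, with $\psi=0$ on the boundary. With norms in $C^{2,1/8}$, the maximal surface equation takes the form
$$\Delta\psi=O(\epsilon+\|\psi\|^2)\quad\text{in }C^{1/8}.$$
Schauder's fixed point theorem gives a solution, and every small solution is $O(\epsilon)$.

Let $k$ be the second fundamental form of the slice. The linearised operator $\Delta-|k|^2$ is invertible under Dirichlet conditions. Starting from the first slice, the implicit function theorem and the a priori bound give a family of maximal disks for all $\mathbf t$.

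Their closeness to flat disks gives $k=O(\epsilon)$ and the bounds for $\mathrm{II}$. The Gauss equation gives $\mathrm{Ric}=O(\epsilon)$.

**The lapse.** Let $\nu$ be the unit normal and $n$ the normal speed of the family. Then $\Delta n=|k|^2n$, with boundary value $-g(\partial_{\mathbf t}\mathsf F,\nu)=1+O(\epsilon)$ in $C^{1,1/8}$. Hence $n=1+O(\epsilon)$ in $C^{1,1/8}$. In particular the disks foliate the region inside $\mathcal T$.

It remains to bound $\dot n=n\nu(n)$. On the boundary, differentiate $-g(\partial_{\mathbf t}\mathsf F,\nu)$ in $\mathbf t$. The derivative of $\nu$ is given by $k$ and $\nabla n$, so $\dot n=O(\epsilon)$ there.

In the interior, differentiate the lapse equation. Use $\dot g=-2nk$, $\dot k=-\nabla^2n+O(\epsilon)$ and $\mathrm{div}\,k=0$. This gives
$$(\Delta-|k|^2)\dot n=\mathrm{div}\,O(\epsilon^2)+O(\epsilon^2).$$
The weak maximum principle [GT, Theorem 8.16] yields $\dot n=O(\epsilon)$.

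The components of $D^2\mathbf t$ are given by $k$, $\nabla n$ and $\dot n$. Scaling back proves item 3.

## 10. Conclusions

**Completeness.** A causal geodesic leaving the data enters $\mathcal N_T(\mathcal D)$ for large $T$. By Lemmas 5.2 and 5.3, it does so with $t$ and $\ell^0$ bounded independently of $T$. It can leave only through $\{t=T\}$.

Since $|\Gamma|\lesssim\varepsilon/t$, we have $|d\log\ell^0/dt|\le1/(2t)$, and so $\ell^0\lesssim t^{1/2}$. The geodesic therefore remains in the chart for an affine length $\gtrsim T^{1/2}$, with a constant depending only on the geodesic. Every causal geodesic of $\mathcal M$ starts on the data. This proves item 1.

The same argument shows that each point of $\mathcal M\setminus\mathcal L_{\rm bot}$ has coordinates that stay bounded as $T\to\infty$. If $u\le2.4$, the point lies in the layers by Lemma 5.3. Otherwise it lies in the image of $\mathcal N$. Then, by (8.3), it lies in $\mathcal M^{\rm ext}$ or inside $\mathcal T$. This completes item 2.

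**Averages.** The frame of §8.4 is Lipschitz. So the null Bianchi equations hold almost everywhere, and the null structure equations hold in distributions. Integrating the equation for $\mathrm{curl}\,\zeta$ gives $|\bar\sigma|\lesssim\sup|\hat\chi||\hat{\underline\chi}|\lesssim\varepsilon^2v^{-3}u^{-2}$.

Let $I=r\int_S\rho$. Integrate the two Bianchi equations for $\rho$ over $S$. The divergence terms drop out, and (8.8) gives
$$\partial_vI=O(\varepsilon^2v^{-3/2}u^{-3/2}),\qquad2\partial_uI=-\frac r2\int_S\hat\chi\cdot\underline\alpha+O(\varepsilon^2v^{-1}u^{-2})=O(\varepsilon^2u^{-3}).\tag{10.1}$$
So $I$ has a limit $I_\infty(u)$ as $v\to\infty$. The pointwise bound on $\rho$ gives $I_\infty=O(\varepsilon u^{-1/2})$, which tends to $0$. Integrating (10.1) from infinity now gives $|I|\lesssim\varepsilon^2u^{-2}$. This completes item 4.

**Null infinity.** By (8.4), $r^{-2}g$ extends continuously to $\{1/r=0\}$ in the coordinates $(u,1/r,\theta)$, with round sections. We have $e_3(u)=2$ and $D_{e_3}e_3=O(\varepsilon/v)$, and $u$ ranges up to $+\infty$. This is the completeness of null infinity in the sense of [Gr].

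By (8.8), the limits $\Sigma=\lim r^2\hat\chi$, $\Xi=\lim r\hat{\underline\chi}$ and $\zeta_\infty=\lim r^2\zeta$ exist. Take for $O$ the rotations of the coordinate $\theta$. Then $M$ and $J_O$ exist, and
$$8\pi M=-I_\infty+\frac12\int_{\mathbb S^2}\Sigma\cdot\Xi=O(\varepsilon^2u^{-2}),\qquad J_O=O(\varepsilon u^{-1/2}).$$

Let $v\to\infty$ in the structure equations for $\nabla_3\hat\chi$, $\nabla_3\hat{\underline\chi}$ and $\nabla_3\zeta$. Here $\underline\xi=\frac14\nabla g(Dv,Dv)$, so $r\underline\xi\to0$ in distributions. We obtain, in distributions,
$$2\partial_u\Sigma=-\Xi,\qquad2\partial_u\Xi=-\lim r\underline\alpha,\qquad2\partial_u\zeta_\infty=-\lim r^2(2\nabla\underline\omega+\underline\beta).$$
By (10.1), $2I_\infty'=\int\Sigma\cdot\partial_u\Xi$. Therefore
$$\frac{dM}{du}=\frac1{16\pi}\int_{\mathbb S^2}\partial_u\Sigma\cdot\Xi=-\frac1{32\pi}\int_{\mathbb S^2}|\Xi|^2,$$
which is the mass loss formula.

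Pairing the third identity with $O$ gives the equation for $J_O$. The limit there is locally uniform in $u$. Indeed, after integration by parts on $S$, the term in $\underline\omega$ is $O(1/v)$, and the Bianchi equation for $\nabla_4\underline\beta$ gives $\partial_v\big(r^{-1}\int_S\underline\beta\cdot O\big)=O(v^{-2})$.

This proves item 5, and with it Theorem 4.1. ∎

## References

- [Al] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
- [CG] Y. Choquet-Bruhat, R. Geroch, *Global aspects of the Cauchy problem in general relativity*, Comm. Math. Phys. 14 (1969).
- [CK] D. Christodoulou, S. Klainerman, *The global nonlinear stability of the Minkowski space*, Princeton, 1993.
- [Cr] C. Cronström, *A simple and complete Lorentz-covariant gauge condition*, Phys. Lett. B 90 (1980).
- [EM] D. Eardley, V. Moncrief, *The global existence of Yang–Mills–Higgs fields in 4-dimensional Minkowski space*, Comm. Math. Phys. 83 (1982).
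- [GT] D. Gilbarg, N. Trudinger, *Elliptic partial differential equations of second order*, 2nd ed., Springer, 1983.
- [Gr] O. Graf, *Global nonlinear stability of Minkowski space for spacelike-characteristic initial data*, arXiv:2010.12434.
- [Kl] S. Klainerman, *Uniform decay estimates and the Lorentz invariance of the classical wave equation*, Comm. Pure Appl. Math. 38 (1985).
- [KN] S. Klainerman, F. Nicolò, *The evolution problem in general relativity*, Birkhäuser, 2003.
- [LR] H. Lindblad, I. Rodnianski, *The global stability of Minkowski space-time in harmonic gauge*, Ann. of Math. 171 (2010).
- [LOW] J. Luk, S.-J. Oh, C. Warnick, *Stability of the Minkowski spacetime in Newman–Unti gauge*, arXiv:2606.31090.
- [Mo] V. Moncrief, *An integral equation for spacetime curvature in general relativity*, Surveys in Differential Geometry X (2006).
- [NP] E. Newman, R. Penrose, *An approach to gravitational radiation by a method of spin coefficients*, J. Math. Phys. 3 (1962).
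- [NU] E. Newman, T. Unti, *Behavior of asymptotically flat empty spaces*, J. Math. Phys. 3 (1962).
- [PR] R. Penrose, W. Rindler, *Spinors and space-time*, vol. 1, Cambridge, 1984.
- [Sh1] D. Shen, *Global stability of Minkowski spacetime with minimal decay*, arXiv:2310.07483.
- [Sh2] D. Shen, *Global stability of Minkowski spacetime with borderline decay*, arXiv:2611.36865.
- [VM] O. Vazquez, P. Mondal, *Continuation criterion for solutions to the Einstein equations*, arXiv:2209.00090.
- [Wa] Q. Wang, *An intrinsic hyperboloid approach for Einstein Klein–Gordon equations*, arXiv:1607.01466.
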